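\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\z}{\mathbf z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\oV}{\overline V}
\newcommand{\Lipc}{\mathrm{Lip}_c}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The anisotropic $p$-Laplacian on arbitrary open sets]{Anzellotti pairings and the anisotropic $p$-Laplacian with linear growth on arbitrary open sets}
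\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolution equation for the anisotropic $p$-Laplacian with linear growth in some of the variables. G\'orny proved that its homogeneous Dirichlet problem is well posed for $L^2$ data on bounded Lipschitz product domains. We prove well-posedness on every open subset of $\R^N$, for all exponents, and for data in any $L^r$ with $1\le r<\infty$. To formulate the boundary condition, we construct traces and a Gauss--Green formula which require no regularity of the boundary. We also show that, for $L^2$ data on any bounded open set and on $\R^N$, each directional term of the equation is locally square integrable in space.
\end{abstract}

\maketitle

\section{Introduction}

Gradient flows of functionals with linear growth are posed in spaces of functions of bounded variation, where the flux cannot be computed pointwise from the solution. For the total variation flow, one replaces $Du/|Du|$ by a bounded vector field $\z$. It is tied to $u$ by the pairing $(\z,Du)$ of Anzellotti \cite{Anz}, and the Dirichlet condition is expressed through its normal trace \cite{ABCM}. This paper concerns the problem
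\begin{equation}\label{eq:main}
\begin{cases}
u_t=\dv_{x_1}\Big(\dfrac{D_{x_1}u}{|D_{x_1}u|}\Big)+\displaystyle\sum_{i=2}^k\dv_{x_i}\big(|\nabla_{x_i}u|^{p_i-2}\nabla_{x_i}u\big)&\text{in }(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
in which $x_i\in\R^{n_i}$ and the growth is linear in $x_1$ only.

When all exponents lie in $(1,2)$, the Cauchy problem with integrable data was studied by Feo, V\'azquez and Volzone \cite{FVV}. The elliptic problem with exponents $(1,q)$ goes back to Mercaldo, Rossi, Segura de Le\'on and Trombetti \cite{MRST}. The closest work to ours is that of G\'orny \cite{Gor}. He constructed a pairing $(\z_1,D_{x_1}u)$ for fields of which only the full divergence is controlled, and proved existence, uniqueness and comparison for \eqref{eq:main} when $u_0\in L^2(\Omega)$ and $\Omega=\Omega_1\times\Omega_2$ is a bounded Lipschitz product. The product structure enters the definitions of the energy space and of the normal trace. Boundedness provides the integrability of $u$ which the pairing needs, and the case $\Omega=\R^N$ is left open in \cite[Section 4]{Gor}.

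Later results on related flows also assume that the domain is bounded and Lipschitz. They include isotropic integrands of variable growth \cite{GLM}, stability of flows with linear or $(p,q)$-growth \cite{Tol}, and the total variation flow with $L^1$ data and sources \cite{LS}. The total variation flow in $\R^N$ is treated in \cite{BCN}. We know of no result for \eqref{eq:main} with $k\ge2$ which identifies the flux and the boundary condition outside the setting of \cite{Gor}.

Our first goal is a Gauss--Green formula on an arbitrary open set. We relax the energy from compactly supported functions and isolate the part $\cB(u)$ which is lost at the boundary. The main observation is that $\cB$ is a lattice seminorm which is additive on nonnegative functions. By Kakutani's theorem it is an $L^1$ norm on a measure space $(\Sigma,\sigma)$, which takes the place of the boundary. Functions of finite energy have traces in $L^1(\Sigma)$, vector fields have normal traces in $L^\infty(\Sigma)$, and the Gauss--Green formula keeps its usual form (Theorems \ref{thm:trace} and \ref{thm:green}). For other treatments of rough boundaries, see the up-to-the-boundary pairings of \cite{SS} and the finitely additive traces of \cite{ScSc}.

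Our second and main goal is the well-posedness of \eqref{eq:main} with \emph{no assumption on the open set $\Omega$ or on the exponents}. For $u_0\in L^2(\Omega)$ there is a unique weak solution, defined by the same five conditions as in \cite{Gor} (Theorem \ref{thm:weak}). For $u_0$ in the closure of $C_c^\infty(\Omega)$ in $L^1+L^\infty$, a space containing every $L^r(\Omega)$ with $1\le r<\infty$, there is a unique entropy solution (Theorem \ref{thm:entropy}). The comparison principle holds in both cases. Data which do not decay at infinity, such as nonzero constants on $\R^N$, are not covered.

Finally, we address a difficulty stressed in \cite{Gor}: a bound on $\dv\z$ gives no bound on the terms $\dv_{x_i}\z_i$. We show that for solutions it does. On every bounded open set and on $\R^N$, each term belongs to $L^2_\loc$, and the condition on $\z_1$ holds on almost every slice in the classical sense of Anzellotti. On products there is a global estimate with constant one (Theorems \ref{thm:interior} and \ref{thm:product}). These results are new also in the setting of \cite{Gor}.

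Section \ref{sec:prelim} collects notation and standard tools. Traces and pairings are constructed in Section \ref{sec:pairing}. We treat weak solutions in Section \ref{sec:dirichlet}, entropy solutions in Section \ref{sec:entropy}, and the splitting of the divergence in Section \ref{sec:split}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and BV functions}
Throughout, $\Omega$ is any nonempty open subset of $\R^N=\R^{n_1}\times\dots\times\R^{n_k}$, $Q=(0,T)\times\Omega$, $k\ge1$ and $1=p_1<p_2\le\dots\le p_k<\infty$. If several groups of variables have exponent one, we merge them into $x_1$ and let $|\cdot|$ on $\R^{n_1}$ be the sum of their Euclidean norms; then $\|\z_1\|_\infty$ refers to the dual norm. We write $D_1,\nabla_i,\dv_i$ for derivatives in $x_1$ and $x_i$, and $F(\xi)=\sum_{i=1}^k|\xi_i|^{p_i}/p_i$. Lebesgue measure is omitted from integrals, and $\bar u$ is the extension of $u$ by zero.

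Let $\cV(\Omega)$ consist of the $u\in L^2(\Omega)$ such that $D_1u$ is a finite measure and $\nabla_iu\in L^{p_i}$ for $i\ge2$. We put
\[
V(u)=|D_1u|(\Omega),\qquad \|u\|_*=\|u\|_2+\sum_{i\ge2}\|\nabla_iu\|_{p_i}.
\]
A \emph{truncation} is a nondecreasing, Lipschitz, piecewise $C^1$ function $G:\R\to\R$ with $G(0)=0$. For $0\le a<b$ let
\[
G_{a,b}(s)=\sign(s)\min\{(|s|-a)^+,b-a\},\qquad \Theta_{a,b}(s)=\int_0^sG_{a,b},\qquad G_m=G_{1/m,m}.
\]
We use the following standard facts, which follow by mollification and slicing \cite{AFP}.
\begin{itemize}
\item For continuous $\eta\ge0$, the map $u\mapsto\int\eta\,d|D_1u|$ is lower semicontinuous in $L^1_\loc$.
\item For a truncation $G$ we have $V(G(u))\le\|G'\|_\infty V(u)$ and $\nabla_iG(u)=G'(u)\nabla_iu$ for $i\ge2$. Here $\nabla_iu=0$ a.e.\ on each level set of $u$. The map $u\mapsto G(u)$ is continuous for $\|\cdot\|_*$, and $\|G_m(u)-u\|_*\to0$.
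\item $\cV(\Omega)$ is a vector lattice and, as measures,
\begin{equation}\label{eq:submod}
|D_1(u\wedge w)|+|D_1(u\vee w)|\le|D_1u|+|D_1w|.
\end{equation}
\end{itemize}

\subsection{Gradient flows and Banach lattices}
The first of the next two results is in \cite[Chapter III]{Bre}. The second is Kakutani's theorem \cite{Kak}, applied to the completion of $E/\ker b$.

\begin{theorem}\label{thm:BK}
Let $\cF:H\to[0,\infty]$ be convex and lower semicontinuous on a Hilbert space, with dense domain. For each $u_0\in H$ there is a unique $u\in C([0,T];H)\cap W^{1,2}_\loc(0,T;H)$ with $u(0)=u_0$ and $-u_t\in\partial\cF(u)$ for a.e.\ $t$. If $\cF(u_0)<\infty$, then $u\in W^{1,2}(0,T;H)$ and $\cF(u(t))$ is nonincreasing.
\end{theorem}

\begin{theorem}\label{thm:Kak}
Let $b$ be a seminorm on a vector lattice $E$ such that $b(|u|)=b(u)$ for all $u$, and $b(u+w)=b(u)+b(w)$ for $u,w\ge0$. Then there are a measure space $(\Sigma,\sigma)$ and a linear lattice homomorphism $j:E\to L^1(\Sigma)$ with dense range and $\|ju\|_1=b(u)$. One can take $\Sigma$ to be a direct sum of finite measure spaces, so that $L^1(\Sigma)^*=L^\infty(\Sigma)$.
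\end{theorem}

\section{Traces and pairings on arbitrary open sets}\label{sec:pairing}

\subsection{The energy space}
For $u\in\cV(\Omega)$ set
\[
\oV(u)=\inf\Big\{\liminf_nV(\varphi_n):\ \varphi_n\in\Lipc(\Omega),\ \|\varphi_n-u\|_*\to0\Big\},\qquad
\cE=\{u\in\cV(\Omega):\oV(u)<\infty\}.
\]
By a diagonal argument, $\oV$ is lower semicontinuous for $\|\cdot\|_*$, and every $u\in\cE$ has a \emph{recovery sequence}: $\varphi_n\in\Lipc(\Omega)$ with $\|\varphi_n-u\|_*\to0$ and $V(\varphi_n)\to\oV(u)$. Clearly $\oV$ is a seminorm on $\cE$ and $\oV\ge V$. By mollification, $\oV(u)=V(u)$ if $u$ has compact support in $\Omega$. We norm $\cE$ by $\|u\|_*+\oV(u)$ and define the \emph{boundary energy}
\[
\cB(u)=\oV(u)-V(u).
\]
It is nonnegative, absolutely homogeneous and continuous on $\cE$.

\begin{lemma}\label{lem:trunc}
If $u\in\cE$ and $G$ is a truncation with $G'\le1$, then $G(u)\in\cE$ and
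\[
\oV(G(u))+\oV(u-G(u))=\oV(u).
\]
In particular, $\cE$ is a vector lattice, and $G_m(u)\to u$ in $\cE$.
\end{lemma}

\begin{proof}
For a recovery sequence we have $V(G(\varphi_n))+V(\varphi_n-G(\varphi_n))=V(\varphi_n)$. This gives ``$\le$'', and ``$\ge$'' is the triangle inequality. Lower semicontinuity gives $\liminf\oV(G_m(u))\ge\oV(u)$, whence $\oV(u-G_m(u))\to0$.
\end{proof}

\subsection{Traces}
The next lemma replaces the Gagliardo-type extension of \cite{Gor}. Let $u\in\cE$ be bounded. A \emph{boundary layer} for $u$ is a sequence of bounded $g_n\in\cV(\Omega)$ such that $\|g_n\|_*\to0$, each $u-g_n$ has compact support in $\Omega$, and $g_n=0$ on $O_n$, where the open sets $O_n$ increase to $\Omega$. Note that $g_n\in\cE$.

\begin{lemma}\label{lem:layer}
Every boundary layer for $u$ satisfies $\cB(u)\le\liminf V(g_n)$, and there is one with $V(g_n)\to\cB(u)$.
\end{lemma}

\begin{proof}
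The first claim follows from $\oV(u)\le\liminf V(u-g_n)\le V(u)+\liminf V(g_n)$. For the second, take a recovery sequence; after truncation, $|\varphi_n|\le\|u\|_\infty$. Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and let $h_n=(1-\eta)(u-\varphi_n)$. Then $u-h_n$ has compact support. Since $\varphi_n\to u$ in $L^r_\loc$ for all $r<\infty$, we have $\|h_n\|_*\to0$ and
\begin{align*}
\limsup_n V(h_n)&\le\int(1-\eta)\,d|D_1u|+\oV(u)-\liminf_n\int\eta|\nabla_1\varphi_n|\\
&\le\cB(u)+2\int(1-\eta)\,d|D_1u|.
\end{align*}
Let the interior of $\{\eta=1\}$ increase to $\Omega$ and take a diagonal sequence.
\end{proof}

\begin{theorem}\label{thm:trace}
There are a measure space $(\Sigma,\sigma)$ with $L^1(\Sigma)^*=L^\infty(\Sigma)$ and a linear lattice homomorphism $\tr:\cE\to L^1(\Sigma)$ with dense range such that
\[
\oV(u)=\int_\Omega|D_1u|+\int_\Sigma|\tr u|\,d\sigma\qquad\text{for all }u\in\cE.
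\]
\end{theorem}

\begin{proof}
We check the hypotheses of Theorem \ref{thm:Kak} for $\cB$. A sum of boundary layers is a boundary layer, so $\cB$ is subadditive on bounded functions. By Lemma \ref{lem:trunc} it is a seminorm on $\cE$.

Next, let $u,w\ge0$. To prove $\cB(u)+\cB(w)\le\cB(u+w)$, we may assume by Lemma \ref{lem:trunc} that both are bounded. Take a boundary layer $g_n$ for $u+w$ with $V(g_n)\to\cB(u+w)$, and split it as
\[
g_n=g_n'+g_n'',\qquad g_n'=g_n\wedge u,\qquad g_n''=(g_n\vee u)-u.
\]
Both parts vanish on $O_n$. Outside a compact set, $g_n=u+w$, so $g_n'=u$ and $g_n''=w$ there. Moreover, $|g_n'|\le|g_n|$ and $|\nabla_ig_n'|\le|\nabla_ig_n|+|\nabla_iu|\chi_{\Omega\setminus O_n}$ for $i\ge2$. Hence $g_n'$ and $g_n''$ are boundary layers for $u$ and $w$. By \eqref{eq:submod} on $\Omega\setminus O_n$,
\[
V(g_n')+V(g_n'')\le V(g_n)+2|D_1u|(\Omega\setminus O_n)\longrightarrow\cB(u+w).
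\]
Thus $\cB$ is additive on nonnegative functions.

Finally, for any $u\in\cE$, Lemma \ref{lem:trunc} gives
\[
\cB(u^+)+\cB(u^-)=\oV(u)-V(u^+)-V(u^-)\le\cB(u).
\]
Equality holds by subadditivity, so $\cB(|u|)=\cB(u)$.
\end{proof}

Since $L^1(\Sigma)$ is the completion of $\cE/\ker\cB$, it is unique up to a lattice isometry, and nothing below depends on the representation. We now identify it on regular domains. Recall that $\Omega$ has the \emph{segment property} if each $x\in\partial\Omega$ has a neighbourhood $U$ and a vector $e$ with $(\overline\Omega\cap U)+te\subset\Omega$ for $0<t<1$. Lipschitz domains and $\R^N$ have this property, and it is preserved by products.

\begin{proposition}\label{prop:regular}
If $\Omega$ has the segment property, then $u\in\cE$ if and only if $\bar u\in\cV(\R^N)$, and $\oV(u)=|D_1\bar u|(\R^N)$. In particular:
\begin{enumerate}
\item[(a)] For $\Omega=\R^N$ we have $\cE=\cV(\R^N)$ and $\Sigma=\emptyset$.
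\item[(b)] Let $\Omega$ be bounded and Lipschitz, with outer normal $\nu$, and let $\Gamma=\{\nu_2=\dots=\nu_k=0\}\subset\partial\Omega$. Then $\cE$ consists of the $u\in\cV(\Omega)$ whose $BV$ trace vanishes outside $\Gamma$. One can take $\Sigma\subset\Gamma$, $\sigma=|\nu_1|\mathcal H^{N-1}$, and $\tr$ equal to the $BV$ trace.
\item[(c)] If moreover $\Omega=\Omega_1\times\Omega_2$ with $\Omega_1\subset\R^{n_1}$, then $\Sigma=\partial\Omega_1\times\Omega_2$, and $\cE$ is the space $BV^{(p_i)}_{0,w}(\Omega)\cap L^2(\Omega)$ of \cite{Gor}.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u\in\cE$, extending a recovery sequence by zero gives $\bar u\in\cV(\R^N)$ and $|D_1\bar u|(\R^N)\le\oV(u)$. Conversely, let $\bar u\in\cV(\R^N)$. By lower semicontinuity we may replace $u$ by $G_m(u)$, which lies in $L^1\cap L^\infty$. We may then multiply by a cutoff at scale $R\to\infty$, so that $\bar u$ has compact support. Cover this support by finitely many sets $U_j$ with vectors $e_j$ as above, where $e_j=0$ for $U_j\Subset\Omega$. Take a subordinate partition of unity $\psi_j$. The functions $u^t=\sum_j(\psi_j\bar u)(\cdot-te_j)$ have compact support in $\Omega$ and tend to $u$ in $\|\cdot\|_*$ as $t\to0$. Also
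\[
V(u^t)\le|D_1\bar u|(\R^N)+\Big\|\sum_j(\bar u\nabla_1\psi_j)(\cdot-te_j)\Big\|_1,
\]
and the last term tends to $\|\bar u\sum_j\nabla_1\psi_j\|_1=0$. This proves the first claim and (a).

In (b), use $D\bar u=Du-u\nu\,\mathcal H^{N-1}|_{\partial\Omega}$. Let $\Sigma$ be the smallest set, up to null sets, outside which the traces of all $u\in\cE$ vanish. If $h\in L^\infty(\Sigma)$ annihilates all traces, then $\int h\psi u\,d\sigma=0$ for all smooth $\psi$ and all $u\in\cE$. So $h=0$, and the traces are dense. In (c), $\Gamma=\partial\Omega_1\times\Omega_2$ up to a null set, and $\cE$ contains the restrictions of all functions in $C_c^\infty(\R^{n_1}\times\Omega_2)$. By slicing, the trace vanishes on $\Omega_1\times\partial\Omega_2$ exactly when a.e.\ slice $u(x_1,\cdot)$ has zero trace.
\end{proof}

In general $\Sigma$ is not a subset of $\partial\Omega$, and the zero extension does not determine the energy. For $k=1$, $\Omega=(-1,0)\cup(0,1)$ and $u\equiv1$, the set $\Sigma$ has four points and $\oV(u)=4$, while $|D\bar u|(\R)=2$.

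\subsection{Pairings and the Gauss--Green formula}
Let $X$ be the space of fields $\z=(\z_1,\dots,\z_k)$ with $\z_i\in L^{p_i'}(\Omega;\R^{n_i})$ and $\dv\z\in L^2(\Omega)$. Let $u_\varepsilon$ denote the mollification of $u$.

\begin{proposition}\label{prop:pairing}
For $u\in\cE$, $\z\in X$ and $\psi\in C_c^\infty(\Omega)$, the limit
\[
\langle(\z_1,D_1u),\psi\rangle=\lim_{\varepsilon\to0}\int_\Omega\psi\,\z_1\cdot\nabla_1u_\varepsilon
\]
exists. It defines a measure with $|(\z_1,D_1u)|\le\|\z_1\|_\infty|D_1u|$. If $u\in L^{p_k}_\loc(\Omega)$, it is the pairing of \cite{Gor}:
\begin{equation}\label{eq:gorny}
\langle(\z_1,D_1u),\psi\rangle=-\int_\Omega u\dv(\psi\z)-\sum_{i\ge2}\int_\Omega\psi\,\z_i\cdot\nabla_iu.
\end{equation}
\end{proposition}

\begin{proof}
If $u\in L^{p_k}_\loc$, write \eqref{eq:gorny} for $u_\varepsilon$ and pass to the limit. In general, replacing $u$ by $G_m(u)$ changes the integral by at most $\|\psi\|_\infty\|\z_1\|_\infty V(u-G_m(u))$, uniformly in $\varepsilon$. So the limit exists by Lemma \ref{lem:trunc}. The bound follows from $|\nabla_1u_\varepsilon|\le|D_1u|_\varepsilon$.
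\end{proof}

\begin{theorem}[Gauss--Green formula]\label{thm:green}
For each $\z\in X$ there is a unique $[\z,\nu]\in L^\infty(\Sigma)$ such that, for all $u\in\cE$,
\begin{equation}\label{eq:green}
\int_\Omega u\dv\z+\int_\Omega(\z_1,D_1u)+\sum_{i\ge2}\int_\Omega\z_i\cdot\nabla_iu=\int_\Sigma[\z,\nu]\tr u\,d\sigma.
\end{equation}
Moreover, $\|[\z,\nu]\|_\infty\le\|\z_1\|_\infty$.
\end{theorem}

\begin{proof}
The left-hand side $\ell(u)$ is linear in $u$, and $|\ell(u)|\le C\|u\|_*+\|\z_1\|_\infty V(u)$. If $u$ is bounded with compact support, then $\ell(u)=0$, by \eqref{eq:gorny} with $\psi=1$ near the support. If $u$ is bounded, it follows that $\ell(u)=\ell(g_n)$ for any boundary layer. Lemma \ref{lem:layer} then gives $|\ell(u)|\le\|\z_1\|_\infty\cB(u)$, and this extends to $\cE$ by density. Thus $\ell(u)$ is a bounded linear functional of $\tr u$, and the traces are dense in $L^1(\Sigma)$.
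\end{proof}

By uniqueness, $[\z,\nu]$ is the normal trace of \cite{Gor} in the setting of that paper.

\section{The homogeneous Dirichlet problem}\label{sec:dirichlet}

For $u\in\cE$ define the energy and the dissipation
\[
\cF(u)=\oV(u)+\sum_{i\ge2}\frac1{p_i}\int_\Omega|\nabla_iu|^{p_i},\qquad
\cD(u)=\oV(u)+\sum_{i\ge2}\int_\Omega|\nabla_iu|^{p_i},
\]
and set both equal to $+\infty$ on $L^2(\Omega)\setminus\cE$. They are convex and lower semicontinuous in $L^2(\Omega)$. Indeed, let $u_n\to u$ in $L^2$ with bounded energy, and pass to a subsequence along which each term converges. Then $\nabla_iu_n\rightharpoonup\nabla_iu$ in $L^{p_i}$ for $i\ge2$. By Mazur's lemma, convex combinations of the tails converge to $u$ in $\|\cdot\|_*$, so $\oV(u)\le\lim\oV(u_n)$. The other terms are weakly lower semicontinuous.

Consequently, $\cF$ is the $L^2$-relaxation of $\int F(\nabla\varphi)$ from $\Lipc(\Omega)$. By Proposition \ref{prop:regular}, it is the functional of \cite{Gor} on Lipschitz products. The following definition is modelled on the one given there.

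\begin{definition}\label{def:A}
We write $(u,v)\in\cA$ if $u\in\cE$, $v\in L^2(\Omega)$, and some $\z\in X$ satisfies
\begin{gather}
\|\z_1\|_\infty\le1,\qquad \z_i=|\nabla_iu|^{p_i-2}\nabla_iu\quad(i\ge2),\qquad-\dv\z=v,\label{eq:A1}\\
(\z_1,D_1u)=|D_1u|\ \text{ as measures},\qquad[\z,\nu]\in\sign(-\tr u)\quad\sigma\text{-a.e.},\label{eq:A2}
\end{gather}
where $\sign(0)=[-1,1]$.
\end{definition}

\begin{theorem}\label{thm:subdiff}
On every open set, $\cA=\partial\cF$. Given \eqref{eq:A1}, the conditions \eqref{eq:A2} are equivalent to $\int uv=\cD(u)$.
\end{theorem}

\begin{proof}
\step1 Let $\z\in X$ with $\|\z_1\|_\infty\le1$, let $v=-\dv\z$, and let $c(\z)=\sum_{i\ge2}\frac1{p_i'}\int|\z_i|^{p_i'}$. For $w\in\cE$, formula \eqref{eq:green} gives
\begin{equation}\label{eq:gap}
\begin{split}
\cF(w)+c(\z)-\int vw={}&\int_\Omega\big(|D_1w|-(\z_1,D_1w)\big)+\int_\Sigma\big(|\tr w|+[\z,\nu]\tr w\big)d\sigma\\
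&+\sum_{i\ge2}\int_\Omega\Big(\frac{|\nabla_iw|^{p_i}}{p_i}+\frac{|\z_i|^{p_i'}}{p_i'}-\z_i\cdot\nabla_iw\Big).
\end{split}
\end{equation}
All integrands on the right are nonnegative. They vanish for $w=u$ exactly when \eqref{eq:A1} and \eqref{eq:A2} hold. This proves the second claim. It also shows that if $(u,v)\in\cA$, then $u$ minimises $\cF(w)-\int vw$. Hence $\cA\subset\partial\cF$.

\step2 Let $v\in\partial\cF(u)$ and $c=\int uv-\cF(u)\ge0$. Then $\int v\varphi\le c+\int F(\nabla\varphi)$ for $\varphi\in\Lipc(\Omega)$. The function $\xi\mapsto c+\int F(\xi)$ is convex and continuous on $\prod_iL^{p_i}(\Omega;\R^{n_i})$. By the Hahn--Banach theorem, the functional $\nabla\varphi\mapsto\int v\varphi$ extends to a linear functional on this space which is dominated by that function, and is therefore continuous. It is represented by a field $\z\in X$ with $-\dv\z=v$ and $\int\z\cdot\xi-\int F(\xi)\le c$ for all $\xi$. Taking the supremum over $\xi$ gives $\|\z_1\|_\infty\le1$ and $c(\z)\le c$. So the left-hand side of \eqref{eq:gap} is nonpositive for $w=u$, and $(u,v)\in\cA$.
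\end{proof}

The next lemma allows us to use nonlinear test functions without a chain rule for the pairing. Put $W(u)=(|\nabla_iu|^{(p_i-2)/2}\nabla_iu)_{i\ge2}$.

\begin{lemma}\label{lem:test}
Let $(u,v),(\hat u,\hat v)\in\cA$, with fields $\z,\hat\z$.
\begin{enumerate}
\item[(a)] For any recovery sequence of $u$, the functions $d_n=|\nabla_1\varphi_n|-\z_1\cdot\nabla_1\varphi_n\ge0$ tend to zero in $L^1(\Omega)$.
\item[(b)] Let $G$ be a bounded truncation, and let $\eta\equiv1$ or $0\le\eta\in C_c^\infty(\Omega)$. Then, with $c>0$ depending only on the exponents,
\[
\int\eta\,(v-\hat v)G(u-\hat u)\ge c\int\eta\,G'(u-\hat u)|W(u)-W(\hat u)|^2+\int G(u-\hat u)(\z-\hat\z)\cdot\nabla\eta.
\]
\end{enumerate}
In particular, $\cA$ is completely accretive in the sense of \cite{BC}.
\end{lemma}

\begin{proof}
(a) By Theorem \ref{thm:subdiff},
\[
\int\z_1\cdot\nabla_1\varphi_n=\int v\varphi_n-\sum_{i\ge2}\int\z_i\cdot\nabla_i\varphi_n\longrightarrow\int uv-\sum_{i\ge2}\int|\nabla_iu|^{p_i}=\oV(u).
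\]
(b) Test $-\dv(\z-\hat\z)=v-\hat v$ with $\eta\,G(\varphi_n-\hat\varphi_n)$. In the first block we have $(\z_1-\hat\z_1)\cdot\nabla_1(\varphi_n-\hat\varphi_n)\ge-d_n-\hat d_n$. All other terms converge. We conclude by the standard inequality
\[
(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta)\cdot(\xi-\zeta)\ge c_p\big||\xi|^{\frac{p-2}2}\xi-|\zeta|^{\frac{p-2}2}\zeta\big|^2.\qedhere
\]
\end{proof}

\begin{definition}
A \emph{weak solution} of \eqref{eq:main} is a function $u\in C([0,T];L^2(\Omega))\cap W^{1,2}_\loc(0,T;L^2(\Omega))$ with $u(0)=u_0$ and $(u(t),-u_t(t))\in\cA$ for a.e.\ $t$.
\end{definition}

\begin{theorem}\label{thm:weak}
For every open set $\Omega\subset\R^N$ and every $u_0\in L^2(\Omega)$, problem \eqref{eq:main} has a unique weak solution. Its field can be chosen measurable on $Q$. Any two weak solutions satisfy
\begin{equation}\label{eq:comp}
\|(u(t)-\hat u(t))^+\|_r\le\|(u_0-\hat u_0)^+\|_r,\qquad1\le r\le\infty.
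\end{equation}
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Theorems \ref{thm:BK} and \ref{thm:subdiff}. Since $\frac{d}{dt}\frac12\|u\|_2^2=-\cD(u)$, we have $\z_i\in L^{p_i'}(Q)$ for $i\ge2$. For $\psi\in C_c^\infty(Q)$, the equation gives
\[
\Big|\int_Q\Big(u_t\psi+\sum_{i\ge2}\z_i\cdot\nabla_i\psi\Big)\Big|\le\int_Q|\nabla_1\psi|.
\]
The Hahn--Banach theorem provides $\z_1\in L^\infty(Q;\R^{n_1})$ of norm at most one with $u_t=\dv\z$. This field satisfies \eqref{eq:A1} for a.e.\ $t$. It also satisfies \eqref{eq:A2}, because the equivalent condition in Theorem \ref{thm:subdiff} does not involve $\z_1$.

Apply Lemma \ref{lem:test}(b) with $\eta\equiv1$ and $G(s)=\min\{(s-a)^+/\delta,1\}$, integrate in time, and let $\delta\to0$. We obtain
\begin{equation}\label{eq:complete}
\int(u(t)-\hat u(t)-a)^+\le\int(u_0-\hat u_0-a)^+\qquad\text{for all }a>0.
\end{equation}
For $1<r<\infty$, integration against $a^{r-2}\,da$ gives \eqref{eq:comp}. For $r=1$ let $a\to0$, and for $r=\infty$ take any $a>\|(u_0-\hat u_0)^+\|_\infty$.
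\end{proof}

\section{Entropy solutions}\label{sec:entropy}

Following \cite{BC}, let $L_0$ be the space of functions $f$ on $\Omega$ with $\int(|f|-a)^+<\infty$ for all $a>0$. It is the closure of $C_c^\infty(\Omega)$ in $L^1+L^\infty$, with norm
\[
\|f\|_0=\inf_{a>0}\Big\{a+\int(|f|-a)^+\Big\}.
\]
It contains $L^r(\Omega)$ for $1\le r<\infty$, and it equals $L^1(\Omega)$ if $|\Omega|<\infty$.

Suppose that $f_n\to f$ in $L_0$. For each $a>0$ the sets $\{|f_n|>a\}$ have bounded measure, and $\int_A|f_n-f|\le\max\{1,|A|\}\|f_n-f\|_0$. Hence $H(f_n)\to H(f)$ in $L^1$ for every Lipschitz $H$ vanishing near $0$. Likewise, if $(a_n,b_n)\to(a,b)$ with $0<a<b$, then
\begin{equation}\label{eq:cont}
G_{a_n,b_n}(f_n)\to G_{a,b}(f)\text{ in }L^1\cap L^2,\qquad\Theta_{a_n,b_n}(f_n)\to\Theta_{a,b}(f)\text{ in }L^1.
\end{equation}

We adapt the entropy formulation of \cite{B6,Pri}. Given $u$, a test function $w\in\Lipc([0,T]\times\Omega)$ and numbers $0<a<b$, write $G=G_{a,b}$, $\Theta=\Theta_{a,b}$, $Q_t=(0,t)\times\Omega$ and
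\[
u_w=w+G(u-w),\qquad E=\{a<|u-w|<b\}\subset Q.
\]
Formally, $\nabla u_w=\nabla u$ on $E$ and $\nabla u_w=\nabla w$ elsewhere. We call $(w,a,b)$ \emph{regular} if $|u-w|\notin\{a,b\}$ a.e.\ in $Q$. For each $w$, this excludes only countably many levels.

\begin{definition}\label{def:entropy}
A function $u\in C([0,T];L_0)$ with $u(0)=u_0$ is an \emph{entropy solution} of \eqref{eq:main} if there is a measurable field $\z$ on $Q$ with $\|\z_1\|_\infty\le1$ such that the following holds for every regular triple. We have $\int_0^T\cD(u_w)\,dt<\infty$, $\z_i=|\nabla_iu_w|^{p_i-2}\nabla_iu_w$ a.e.\ on $E$ for $i\ge2$, and for all $t\in(0,T]$
\begin{equation}\label{eq:entropy}
\int_\Omega\Theta(u-w)\Big|_0^t+\int_{Q_t}w_tG(u-w)+\int_0^t\cD(u_w)\le\int_{Q_t\cap E}\z\cdot\nabla w+\int_{Q_t\setminus E}\sum_{i=1}^k|\nabla_iw|^{p_i}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:entropy}
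For every open set $\Omega\subset\R^N$ and every $u_0\in L_0$, problem \eqref{eq:main} has a unique entropy solution. It is the weak solution if $u_0\in L^2(\Omega)$, and \eqref{eq:comp} holds for all entropy solutions. Moreover, let $S_m(0)=0$ and $S_m'=1-|G_{m,2m}|/m$. The field can be chosen so that, for all $\psi\in C_c^\infty(Q)$ and $m>0$,
\begin{equation}\label{eq:renorm}
\Big|\int_Q\big(S_m(u)\psi_t-S_m'(u)\,\z\cdot\nabla\psi\big)\Big|\le\|\psi\|_\infty\int_\Omega(|u_0|-m)^+.
\end{equation}
In particular, $u_t=\dv\z$ in distributions whenever $\z\in L^1_\loc(Q)$.
\end{theorem}

\begin{proof}
By \eqref{eq:complete}, the map from data to weak solutions is a contraction from $(L^2,\|\cdot\|_0)$ into $C([0,T];L_0)$. Let $u_0\mapsto\mathcal S(\cdot)u_0$ be its continuous extension to $L_0$. It inherits \eqref{eq:complete}, and hence \eqref{eq:comp}. We show that $\mathcal S(\cdot)u_0$ is the only entropy solution.

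\step1 \emph{Weak solutions satisfy \eqref{eq:entropy} and \eqref{eq:renorm}.} Fix a regular triple and a time at which $(u,v)\in\cA$, with $v=-u_t$, and $|u-w|\notin\{a,b\}$ a.e.\ in $\Omega$. Take a recovery sequence $\varphi_n\to u$ a.e., and let $E_n=\{a<|\varphi_n-w|<b\}$. Then $\chi_{E_n}\to\chi_E$ a.e., and $\psi_n=w+G(\varphi_n-w)\to u_w$ in $\|\cdot\|_*$. By Lemma \ref{lem:test}(a),
\[
\int\z_1\cdot\nabla_1G(\varphi_n-w)=V(\psi_n)-\int_{\Omega\setminus E_n}|\nabla_1w|-\int_{E_n}\z_1\cdot\nabla_1w+o(1).
\]
The terms with $i\ge2$ converge. Testing the equation with $G(\varphi_n-w)$ therefore gives
\[
\int vG(u-w)\ge\cD(u_w)-\int_E\z\cdot\nabla w-\int_{\Omega\setminus E}\sum_{i=1}^k|\nabla_iw|^{p_i}.
\]
Integration in time yields \eqref{eq:entropy}. Also $\cD(u_w)\le C(\cD(u)+\cD(w))$ is integrable.

Next, test with $\psi S_m'(\varphi_n)$. By Lemma \ref{lem:test}(a), the negative part of $\z\cdot\nabla\varphi_n$ tends to zero in $L^1$. Hence
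\[
\Big|\int\psi S_m''(\varphi_n)\,\z\cdot\nabla\varphi_n\Big|\le\frac{\|\psi\|_\infty}m\int\z\cdot\nabla G_{m,2m}(\varphi_n)+o(1)\longrightarrow\frac{\|\psi\|_\infty}m\int vG_{m,2m}(u).
\]
The time integral of $\int vG_{m,2m}(u)$ is at most $\int\Theta_{m,2m}(u_0)\le m\int(|u_0|-m)^+$. This gives \eqref{eq:renorm}.

\step2 \emph{A variational inequality.} Let $u$ be an entropy solution. Apply Young's inequality to $\z\cdot\nabla w$ on $E$, and use that $\nabla_iu_w=\nabla_iw$ a.e.\ outside $E$ for $i\ge2$. Then \eqref{eq:entropy} gives a truncated form of the inequality of \cite{LT}:
\begin{equation}\label{eq:var}
\int_\Omega\Theta(u-w)\Big|_0^t+\int_{Q_t}w_tG(u-w)+\int_0^t\cF(u_w)\le\int_0^t\cF(w).
\end{equation}
By \eqref{eq:cont}, lower semicontinuity and Fatou's lemma, it holds for all $0<a<b$.

For a compact $K\subset\Omega$ and $M>0$, take $w=-(M+2)\eta$ with a cutoff $\eta=1$ on $K$, and take $a=1$, $b=2M+3$. Then \eqref{eq:var} shows that weak solutions satisfy
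\begin{equation}\label{eq:local}
\int_0^T\!\!\int_{K\cap\{|u|\le M\}}|\nabla_iu|^{p_i}\le C\qquad(i\ge2),
\end{equation}
uniformly for data in a compact subset of $L_0$.

\step3 \emph{Uniqueness.} Let $\hat u$ be the weak solution with datum $\hat u_0\in C_c^\infty(\Omega)$. Interpolate it affinely in time with step $h$. Replace each nodal value by a function in $\Lipc(\Omega)$ which is within $h^2$ in $L^2$ and within $h$ in energy. The resulting test functions $w^h$ tend to $\hat u$ in $W^{1,2}(0,T;L^2)$. By convexity and Theorem \ref{thm:BK},
\[
\cF(w^h(s))\le\cF(\hat u((s-h)^+))+h.
\]
Thus \eqref{eq:var} passes to the limit and holds for $w=\hat u$. Since $-\hat u_t\in\partial\cF(\hat u)$, we have $\cF(u_{\hat u})-\cF(\hat u)\ge-\int\hat u_tG(u-\hat u)$, and therefore
\[
\int\Theta(u(t)-\hat u(t))\le\int\Theta(u_0-\hat u_0).
\]
Let $\hat u_0\to u_0$ in $L_0$. As $a>0$ is arbitrary, $u(t)=\mathcal S(t)u_0$.

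\step4 \emph{Convergence of gradients.} Let $u=\mathcal S(\cdot)u_0$. Put $f=u_0-G_{0,1}(u_0)\in L^1$, $f_l=G_{0,l}(f)$ and $h_n=G_{1/n,1}(u_0)$. Let $u^{n,l}$ be the weak solution with datum $f_l+h_n$, and let $u^n=u^{n,n}$. Then $u^n\to u$ in $C([0,T];L_0)$. By Lemma \ref{lem:test}(b) with $G_{0,1}$ and $\eta\equiv1$, and by \eqref{eq:comp},
\[
\int_{\{|u^n-u^{n,l}|<1\}}|W(u^n)-W(u^{n,l})|^2+\big|\{|u^n-u^{n,l}|\ge1\}\big|\le C\|f_n-f_l\|_1.
\]
For fixed $l$, we have $|u^{n,l}|\le l+1$, and $(u^{n,l})_n$ is Cauchy in $L^\infty(Q)$. By \eqref{eq:local}, the corresponding fields are bounded in $L^1((0,T)\times K)$ for each compact $K$. Lemma \ref{lem:test}(b) with $G_{0,2l+3}$ and a cutoff $\eta$ now shows that $(W(u^{n,l}))_n$ is Cauchy in $L^2((0,T)\times K)$.

Together these facts show that $W(u^n)$ is locally Cauchy in measure. Along a subsequence, $u^n\to u$ a.e., $\nabla_iu^n\to\xi_i$ a.e.\ for $i\ge2$, and $\z_1^n\rightharpoonup\z_1$ weakly* in $L^\infty(Q)$. Set $\z_i=|\xi_i|^{p_i-2}\xi_i$ for $i\ge2$.

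\step5 \emph{Existence.} Let $(w,a,b)$ be regular for $u$. Choose $(a_n,b_n)\to(a,b)$ such that $(w,a_n,b_n)$ is regular for $u^n$, and let $E_n$ and $u^n_w$ be the associated objects. Then $\chi_{E_n}\to\chi_E$ a.e., and $u^n_w\to u_w$ in $C([0,T];L^2)$ by \eqref{eq:cont}. By \eqref{eq:var}, $\int_0^T\cD(u^n_w)$ is bounded.

Hence $\nabla_iu^n_w$ and $\chi_{E_n}\z_i^n$, for $i\ge2$, converge weakly in $L^{p_i}(Q)$ and $L^{p_i'}(Q)$ to their pointwise limits. In particular, $\nabla_iu_w=\xi_i$ on $E$. Also $\chi_{E_n}\nabla_1w\to\chi_E\nabla_1w$ in $L^1(Q)$. So every term of \eqref{eq:entropy} converges, except the term with $\cD$, which is lower semicontinuous. Thus $u$ is an entropy solution. Finally, \eqref{eq:local} makes $S_m'(u^n)\z^n$ locally equi-integrable, so \eqref{eq:renorm} passes to the limit.
\end{proof}

\section{Splitting of the divergence}\label{sec:split}

We now show that the terms of the equation are separately square integrable. The results are stated for pairs $(u,v)\in\cA$, so they apply to weak solutions at almost every time. We write $y=(x_2,\dots,x_k)$ and $q=\max\{2,p_k\}$.

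The interior estimate rests on an integral identity familiar from the second-order theory of uniformly elliptic equations \cite{CM,GM}. Our operator is not uniformly elliptic, but its diagonal blocks with $i\ge2$ are, and this turns out to be enough.

\begin{theorem}\label{thm:interior}
Let $(u,v)\in\cA$ with field $\z$. Assume that $\Omega$ is bounded, or that $p_k\le2$, or more generally that $u\in L^{2q-2}(\Omega)$. Then
\[
\z_i,\ \nabla_i\z_i\in L^2_\loc(\Omega)\quad(i\ge2),\qquad\dv_1\z_1\in L^2_\loc(\Omega).
\]
For a.e.\ $y$, the classical Anzellotti pairing on the slice satisfies $(\z_1(\cdot,y),Du(\cdot,y))=|Du(\cdot,y)|$.
\end{theorem}

\begin{proof}
\step1 We first check that $u\in L^{2q-2}$ in all cases. This is clear if $q=2$. Let $\Omega$ be bounded, $q=p_k>2$ and $u_m=G_{0,m}(u)$. Apply Poincar\'e's inequality in $x_k$ to $|\bar u_m|^{(2q-2)/q}$, and then Lemma \ref{lem:test}(b) with $\hat u=0$ and $G(u)=|u_m|^{q-2}u_m$:
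\[
\int|u_m|^{2q-2}\le C\int|u_m|^{q-2}|\nabla_ku_m|^q\le C\|v\|_2\|u_m\|_{2q-2}^{q-1}.
\]
Letting $m\to\infty$ proves the claim.

\step2 \emph{Approximation.} Put $g=v+u+|u|^{q-2}u\in L^2$ and
\[
J(w)=\cF(w)+\int\Big(\frac{w^2}2+\frac{|w|^q}q-gw\Big).
\]
By convexity and \eqref{eq:gap}, $J(w)-J(u)$ dominates the last sum in \eqref{eq:gap}. So $u$ minimises $J$. Along any minimising sequence, the integrands of that sum tend to zero in $L^1$, so a subsequence satisfies $\nabla_iw\to\nabla_iu$ a.e.\ for $i\ge2$. Moreover, $J(u)$ is the infimum of $J$ over $\Lipc(\Omega)$, as one sees from uniformly bounded recovery sequences for $G_m(u)$.

For $\varepsilon\in(0,1)$ choose $g_\varepsilon\in C_c^\infty(\Omega)$ with $g_\varepsilon\to g$ in $L^2$. Choose bounded open sets $\Omega_\varepsilon$ increasing to $\Omega$ with $\varepsilon|\Omega_\varepsilon|\to0$. Let
\[
F_\varepsilon(\xi)=\frac\varepsilon q(1+|\xi|^2)^{q/2}+\sum_{i=1}^k\frac1{p_i}(\varepsilon^2+|\xi_i|^2)^{p_i/2}\ge F(\xi).
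\]
If $x_1$ contains several groups, each is smoothed separately. Let $u^\varepsilon$ minimise
\[
J_\varepsilon(w)=\int_{\Omega_\varepsilon}\Big(F_\varepsilon(\nabla w)+\frac{w^2}2+\frac{|w|^q}q-g_\varepsilon w\Big)\quad\text{in }W_0^{1,q}(\Omega_\varepsilon),
\]
and let $\z^\varepsilon=\nabla F_\varepsilon(\nabla u^\varepsilon)$. Then $-\dv\z^\varepsilon=g_\varepsilon-u^\varepsilon-|u^\varepsilon|^{q-2}u^\varepsilon$, and $u^\varepsilon$ is bounded by the maximum principle. For fixed $\varepsilon$, the Hessian $D^2F_\varepsilon$ is comparable to $(1+|\xi|^2)^{(q-2)/2}I$. Bounded weak solutions of such equations with bounded right-hand side are locally $C^{1,\alpha}$ \cite{Tolk}, so $u^\varepsilon\in C^2(\Omega_\varepsilon)$ by Schauder theory.

Testing with $u^\varepsilon$ and $|u^\varepsilon|^{q-2}u^\varepsilon$ bounds $\|u^\varepsilon\|_2$, $\|\nabla_iu^\varepsilon\|_{p_i}$, $\|u^\varepsilon\|_{2q-2}$ and $\|\dv\z^\varepsilon\|_2$ uniformly in $\varepsilon$. For each $\varphi\in\Lipc(\Omega)$,
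\[
J(u^\varepsilon)\le J_\varepsilon(u^\varepsilon)+o(1)\le J_\varepsilon(\varphi)+o(1)\to J(\varphi).
\]
So $u^\varepsilon$ is a minimising sequence, and we may assume $\nabla_iu^\varepsilon\to\nabla_iu$ a.e.\ for $i\ge2$.

\step3 \emph{A uniform estimate.} We treat the first term of $F_\varepsilon$ as a block with index $0$, containing all variables. Set $\nabla_0=\nabla$, $p_0=q$, $\kappa_0=\varepsilon$ and $\rho_0=(1+|\nabla u^\varepsilon|^2)^{1/2}$. For $i\ge2$, set $\kappa_i=1$ and $\rho_i=(\varepsilon^2+|\nabla_iu^\varepsilon|^2)^{1/2}$.

Let $H=D^2u^\varepsilon$. Then $D\z^\varepsilon=\sum_{i=0}^kA_iH$, where $A_i\ge0$ is the Hessian of the $i$-th term of $F_\varepsilon$. For $i\ne1$, the eigenvalues of $A_i$ on its block are comparable to $\kappa_i\rho_i^{p_i-2}$, uniformly in $\varepsilon$. Since $\Tr(A_iHA_jH)=|A_i^{1/2}HA_j^{1/2}|^2\ge0$, we get
\begin{equation}\label{eq:coercive}
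\Tr\big((D\z^\varepsilon)^2\big)\ge c\sum_{i\ne1}\kappa_i^2\rho_i^{2p_i-4}|\nabla_i^2u^\varepsilon|^2.
\end{equation}
For every $C^1$ field $\zeta$ and every $\omega\in C_c^2$, integration by parts (first for smooth $\zeta$) gives
\[
\int\omega\Tr\big((D\zeta)^2\big)=\int\omega(\dv\zeta)^2+2\int(\dv\zeta)\,\zeta\cdot\nabla\omega+\int D^2\omega\,\zeta\cdot\zeta.
\]
Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, and let $\varepsilon$ be small. Take $\zeta=\z^\varepsilon$ and $\omega=\eta^{2q}$, and define
\[
Y_i^2=\int\eta^{2q}\rho_i^{2p_i-4}|\nabla_i^2u^\varepsilon|^2,\qquad R_i=\int\eta^{2q-2}\rho_i^{2p_i-2}.
\]
The flux of the block $i=1$ is bounded, so \eqref{eq:coercive} yields
\begin{equation}\label{eq:YR}
\sum_{i\ne1}\kappa_i^2Y_i^2\le C\Big(1+\sum_{i\ne1}\kappa_i^2R_i\Big).
\end{equation}

If $p_i<2$, then $R_i$ is bounded, because $2p_i-2\le p_i$. If $p=p_i\ge2$, then $\rho_i^{2p-2}\le C+2\rho_i^{2p-4}|\nabla_iu^\varepsilon|^2$. Integrate by parts in the variables of the block, and use H\"older's inequality and $p\le q$:
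\begin{align*}
R_i&\le C+C\int|u^\varepsilon|\big(\eta^{2q-2}\rho_i^{2p-4}|\nabla_i^2u^\varepsilon|+\eta^{2q-3}\rho_i^{2p-3}\big)\\
&\le C+C\|u^\varepsilon\|_{2q-2}\Big(R_i^{\frac{p-2}{2p-2}}\,Y_i+R_i^{\frac{2p-3}{2p-2}}\Big).
\end{align*}
As $\frac{p-2}{2p-2}<\frac12$, Young's inequality gives $R_i\le\delta Y_i^2+C_\delta$ for every $\delta>0$. Inserting this in \eqref{eq:YR}, we find that $Y_i$ and $R_i$ are bounded for $i\ge2$.

Thus the fields $\rho_i^{p_i-2}\nabla_iu^\varepsilon$ and their $x_i$-gradients are bounded in $L^2_\loc$. These fields converge a.e.\ to $\z_i$, which proves the claim for $i\ge2$. Then $\dv_1\z_1=-v-\sum_{i\ge2}\dv_i\z_i\in L^2_\loc$.

\step4 \emph{Slices.} In the definition of the pairing we may now integrate by parts in $x_1$ alone, which gives $\langle(\z_1,D_1u),\psi\rangle=-\int u\dv_1(\psi\z_1)$. By Fubini's theorem, $(\z_1,D_1u)$ is the integral over $y$ of the classical pairings on the slices. Likewise, $|D_1u|$ is the integral of $|Du(\cdot,y)|$. The measures $|Du(\cdot,y)|-(\z_1(\cdot,y),Du(\cdot,y))$ are nonnegative and integrate to zero, so they vanish for a.e.\ $y$.
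\end{proof}

By \eqref{eq:comp}, the theorem applies on every open set to solutions with $u_0\in L^2\cap L^{2q-2}$. On products no extra integrability is needed, and the estimate is global. The proof uses the resolvent method for sums of subdifferentials \cite[Chapter IV]{Bre}.

\begin{theorem}\label{thm:product}
Let $I\subset\{2,\dots,k\}$ and $\Omega=\Omega'\times\Omega''$, where $\Omega'$ lies in the space of the variables $(x_i)_{i\in I}$ and both factors have the segment property. If $(u,v)\in\cA$, then $v_I=-\sum_{i\in I}\dv_i\z_i$ belongs to $L^2(\Omega)$ and
\[
\|v_I\|_2^2+\|v-v_I\|_2^2\le\|v\|_2^2.
\]
In particular, $\|\dv_1\z_1\|_2\le\|v\|_2$ on the domains of \cite{Gor}, and $\|\dv_i\z_i\|_2\le\|v\|_2$ for all $i$ if $\Omega=\R^N$.
\end{theorem}

\begin{proof}
Extend $u$ and $v$ by zero. On $L^2(\R^N)$ let $\Phi_i(w)=\frac1{p_i}\int|D_iw|^{p_i}\in[0,\infty]$. By Proposition \ref{prop:regular}, $\cF=\sum_i\Phi_i$ on functions vanishing outside $\Omega$. Let $\Phi=\sum_{i\in I}\Phi_i$ on functions vanishing for $x'\notin\Omega'$, and $\Phi=\infty$ otherwise. Let $w_\lambda$ minimise $\Phi(w)+\frac1{2\lambda}\|w-u\|_2^2$. Multiplying by $\chi_{\Omega''}(x'')$ does not increase this quantity, so $w_\lambda$ vanishes outside $\Omega$.

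Let $\delta_hw=w(\cdot+h)-w$ for a translation $h$ in the variables $x''$. The functional $\Phi$ is invariant under such translations. Subtract the Euler--Lagrange equations of $w_\lambda(\cdot+h)$ and $w_\lambda$, and test with $G(\delta_hw_\lambda)$ for a truncation $G$. By monotonicity,
\[
\int(\delta_hu-\delta_hw_\lambda)\,G(\delta_hw_\lambda)\ge0.
\]
By convexity, $\int\Theta(\delta_hw_\lambda)\le\int\Theta(\delta_hu)$ for the primitive $\Theta$ of $G$ vanishing at $0$. Monotone approximation gives $\|\delta_hw_\lambda\|_r\le\|\delta_hu\|_r$ for $1\le r<\infty$.

Hence, for $j\notin I$ and each direction $e$ in the $j$-th block, $\|\partial_ew_\lambda\|_{p_j}\le\|\partial_eu\|_{p_j}$, with total variations if $j=1$. For a Euclidean norm, $|\xi|^p$ is a constant multiple of the spherical average of $|e\cdot\xi|^p$. Therefore $\Phi_j(w_\lambda)\le\Phi_j(u)$ for all $j\notin I$.

Now $b_\lambda=(u-w_\lambda)/\lambda\in\partial\Phi(w_\lambda)$ and $v\in\partial\cF(u)$, so
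\[
\lambda\int vb_\lambda\ge\cF(u)-\cF(w_\lambda)\ge\Phi(u)-\Phi(w_\lambda)\ge\lambda\|b_\lambda\|_2^2.
\]
Thus $b_\lambda$ is bounded in $L^2$. Any weak limit $b$ as $\lambda\to0$ lies in $\partial\Phi(u)$ and satisfies $\|b\|_2^2\le\int vb$. Differentiating $\Phi$ in directions from $C_c^\infty(\Omega)$ shows that $b=v_I$. The inequality $\|v_I\|_2^2\le\int vv_I$ is equivalent to the claim.
\end{proof}

\begin{remark}
No purely interior argument can lower the exponent $2q-2$ in Theorem \ref{thm:interior}, as an example in the spirit of \cite{Gia} shows. Let $k=2$, $n_1=2$, $n_2=1$ and $p=p_2>2$, and put
\[
u=\frac1{p'}|x_1|^{-\frac1{p-1}}|y|^{p'},\qquad\z=\Big(-\frac{x_1}{|x_1|},\frac y{|x_1|}\Big).
\]
Then $u$ has locally finite energy, $\z=\nabla F(\nabla u)$ a.e., $\dv\z=0$, and $u\in L^s_\loc$ for all $s<2p-2$. However, $\dv_1\z_1=-1/|x_1|\notin L^2_\loc$. This function does not satisfy the Dirichlet condition. We do not know whether $\dv_1\z_1\in L^2_\loc$ for all $(u,v)\in\cA$ when $p_k>2$ and $\Omega$ is a general unbounded set.
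\end{remark}

\end{document}
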